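\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{notn}{Notation}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}

\begin{document}
\title[Exit Times and Hinged Plates]{Brownian Exit Times and Hinged Plates: Fourth-Root Concavity and the Brunn--Minkowski Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Makar-Limanov's concavity theorem to a fourth order equation. On every bounded convex domain in $\R^d$, the solution of $\Delta^2u=1$ with $u=\Delta u=0$ on the boundary has a strictly concave fourth root. The exponent is optimal for $d\ge2$. Up to a constant, $u$ is the second moment of the Brownian exit time and the mean exit time of Brownian-time Brownian motion. We then obtain a Brunn--Minkowski inequality for the integral of $u$, with its equality cases. Finally, we show that the theorem does not extend to all polyharmonic orders: every sufficiently high moment of the exit time has a nonconvex superlevel set in some convex domain.
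\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $X^x(t)$ be a standard Brownian motion in $\R^d$ issued from $x$, let $G$ be a bounded convex domain, and let $\tau^x_G=\inf\{t\ge0:X^x(t)\notin G\}$. We study the functions
\[
v(x)=\tfrac12\,\E\tau_G^x,\qquad u(x)=\tfrac18\,\E(\tau_G^x)^2 .
\]
They are positive and real analytic in $G$, continuous on $\overline G$, and they solve
\begin{equation}\label{sys}
\begin{cases}
-\Delta v=1,\quad-\Delta u=v;&x\in G,\\
u=v=0;&x\in\partial G
\end{cases}
\end{equation}
(see \cite{KMM}). Thus $v$ is the torsion function, and $u$ solves $\Delta^2u=1$ with Navier boundary conditions. When $G$ is a convex polygon, $u$ is the deflection of a uniformly loaded hinged plate. Also, if $B$ is an independent one-dimensional Brownian motion started at $0$, then $8u(x)$ is the mean exit time from $G$ of the Brownian-time process $X^x(|B(t)|)$. This identity is due to Allouba and Zheng \cite[proof of Theorem 0.3]{AZ}.

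We ask whether the superlevel sets of $u$ inherit the convexity of $G$. To our knowledge this has been open even in the plane. The closest results are the following.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The function $\sqrt v$ is concave. Makar-Limanov \cite{ML} proved this for $d=2$; see Kennington \cite{Ke} and Borell \cite{B85} for general $d$. Kennington's theorem covers $-\Delta u=f$ when $f^\beta$ is concave for some $\beta\ge1$. For $f=v$, only $\beta=1/2$ is available.
\item Ishige, Nakagawa and Salani \cite{INS} proved power concavity for weakly coupled systems with two components, and Li and Zhou \cite{LZ} recently treated any number of components. In the latter theory, a source $v^\alpha$ with $v^p$ concave must satisfy $\alpha/p\le1$. In \eqref{sys} this ratio is $2$.
\item The function $x\mapsto\P(\tau^x_G>t)$ is log-concave (Brascamp and Lieb \cite{BL}), and Borell \cite{B93} found a joint space-time concavity of the killed transition density. Log-concavity, however, need not survive integration in $t$.
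\end{enumerate}
There is no general principle to appeal to, since level sets can be nonconvex for semilinear second order equations \cite{HNS}, even for stable solutions \cite{Zh}.

In Section 1 we answer the question by proving

\begin{thm}\label{main}
Let $G\subset\R^d$, $d\ge1$, be a bounded convex domain. Then $u^{1/4}$ is strictly concave in $G$. In particular, the superlevel sets of $u$ are convex and $u$ has exactly one critical point. For $d\ge2$, the exponent $1/4$ cannot be replaced by a larger one.
\end{thm}

The same statements therefore hold for the mean exit time of $X^x(|B(t)|)$. We obtain Theorem \ref{main} from two stronger inequalities involving the ratio
\[
\theta=\frac{v^2}{2u}=\frac{(\E\tau_G^x)^2}{\E(\tau^x_G)^2}\in(0,1).
\]
With $\omega=\theta^{1/3}$, put
\begin{equation}\label{cN}
c=\frac{3\omega}{4(1-\theta)},\qquad N=1-\frac25(\omega+\omega^2),\qquad
n=\nabla\log\frac uv,\qquad r=\frac12\nabla\log\theta .
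\end{equation}

\begin{thm}\label{pair}
Let $G$ be a bounded convex domain with smooth boundary and positive principal curvatures. Then, at every point of $G$,
\begin{gather}
Q:=\nabla^2u-\frac34\,\frac{\nabla u\otimes\nabla u}{u}+c\,u\;r\otimes r<0,\label{H}\\
v|n|^2<N.\label{G}
\end{gather}
\end{thm}

\begin{rem}
The first two terms of $Q$ add up to $4u^{3/4}\nabla^2u^{1/4}$. If the maximum principle is applied to them alone, it produces a multiple of $r\otimes r$ with the wrong sign. The third term absorbs this error when \eqref{G} holds. Our proof of \eqref{G} in turn uses \eqref{H}, including its third term. So we carry both inequalities together along a deformation of a ball into $G$. The deformation method comes from Caffarelli and Friedman \cite{CF} and Korevaar and Lewis \cite{KL}.
\end{rem}

In Section 2 we let the domain vary. Write $u_G$ for the function $u$ of the domain $G$, and define the compliance of the plate by
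\[
J(G)=\int_Gu_G\,dx=\int_G|\Delta u_G|^2dx .
\]
The next result is the fourth order counterpart of Borell's inequality for torsional rigidity \cite{B85}.

\begin{thm}\label{BM}
Let $G_0,G_1\subset\R^d$ be bounded convex domains. For $x_0\in G_0$ and $x_1\in G_1$,
\begin{equation}\label{super}
u_{G_0+G_1}(x_0+x_1)^{1/4}\ge u_{G_0}(x_0)^{1/4}+u_{G_1}(x_1)^{1/4}.
\end{equation}
Moreover,
\begin{equation}\label{bm}
J(G_0+G_1)^{\frac1{d+4}}\ge J(G_0)^{\frac1{d+4}}+J(G_1)^{\frac1{d+4}},
\end{equation}
with equality in \eqref{bm} if and only if $G_0$ and $G_1$ are homothetic.
\end{thm}

For an integer $m\ge1$, the function $\E(\tau^x_G)^m/(2^mm!)$ solves the Navier problem for $(-\Delta)^m$ with unit load. Its $2m$-th root is now known to be concave for $m=1,2$. As $m\to\infty$ it approaches, after normalization, the first Dirichlet eigenfunction, which is log-concave \cite{BL}. One might therefore expect convex superlevel sets for every $m$. In Section 3 we show that this is false.

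\begin{thm}\label{fail}
There is $m_0$ such that, for every real $m\ge m_0$, there are a dimension $d$ and a bounded convex domain $G\subset\R^d$ on which $x\mapsto\E(\tau_G^x)^m$ has a nonconvex superlevel set.
\end{thm}

\begin{rem}
Our proof gives no value for $m_0$, and the dimension depends on $m$. We do not decide the case $m=3$, nor the case of large $m$ in a fixed dimension.
\end{rem}

\begin{notn}
Symmetric matrices are identified with bilinear forms, and $Q<0$ means that $Q$ is negative definite. A domain as in Theorem \ref{pair} is called smooth and uniformly convex. A function is quasiconcave if its superlevel sets are convex.
\end{notn}

\section{Proofs of Theorems \ref{main} and \ref{pair}}
Put $\rho=\frac12\log\theta$, so that $r=\nabla\rho$. The definitions and \eqref{sys} give
\begin{equation}\label{logs}
\begin{aligned}
\nabla\log u&=2(n+r),&\qquad\Delta\log u&=-\frac{2\theta}v-4|n+r|^2,\\
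\nabla\log v&=n+2r,&\Delta\log v&=-\frac1v-|n+2r|^2.
\end{aligned}
\end{equation}
Hence
\begin{equation}\label{theta}
\Delta\rho=-\frac{1-\theta}{v}+|n|^2-2|r|^2,\qquad
\Delta\theta=-\frac{2\theta}v\bigl(1-\theta-v|n|^2\bigr).
\end{equation}
A dilation of $G$ preserves $\theta$, $v|n|^2$ and the sign of $Q$. When computing at a given point $x_0$, we may therefore assume that $v(x_0)=1$.

We use one known concavity result. If $G$ is smooth and uniformly convex, then $\nabla^2\sqrt v<0$ in $G$ (Korevaar and Lewis \cite{KL}; see \cite{CF} for $d=2$). Equivalently,
\begin{equation}\label{KL}
\nabla^2v-\frac{\nabla v\otimes\nabla v}{2v}<0 .
\end{equation}

The first two lemmas show that the weak forms of \eqref{H} and \eqref{G} together imply the strict forms.

\begin{lem}\label{hess}
Let $G$ be smooth and uniformly convex. If $Q\le0$ and $v|n|^2\le N$ in $G$, then $Q<0$ in $G$.
\end{lem}

\begin{proof}
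Suppose that $Q(x_0)\xi=0$ with $\xi\ne0$, and normalize so that $v(x_0)=1$. Define
\[
b=\frac{\xi\cdot\nabla u(x_0)}{4u(x_0)},\qquad \zeta(x)=\xi+b(x-x_0),\qquad q=Q(\zeta,\zeta).
\]
Then $q\le0$ and $q(x_0)=0$, so $\Delta q(x_0)\le0$. We will show that $\Delta q(x_0)>0$.

Introduce the functions
\begin{align*}
A_1&=\zeta\cdot\nabla v-2bv,&H_1&=\nabla^2v(\zeta,\zeta)-2b\,\zeta\cdot\nabla v+2b^2v,\\
A_2&=\zeta\cdot\nabla u-4bu,&H_2&=\nabla^2u(\zeta,\zeta)-6b\,\zeta\cdot\nabla u+12b^2u .
\end{align*}
For any smooth $f$,
\begin{align*}
\Delta(\zeta\cdot\nabla f)&=\zeta\cdot\nabla\Delta f+2b\Delta f,\\
\Delta\bigl(\nabla^2f(\zeta,\zeta)\bigr)&=(\nabla^2\Delta f)(\zeta,\zeta)+4b\,\zeta\cdot\nabla\Delta f+2b^2\Delta f .
\end{align*}
So \eqref{sys} yields
\begin{equation}\label{chain}
\Delta A_1=0,\qquad\Delta A_2=-A_1,\qquad\Delta H_2=-H_1 .
\end{equation}
Set
\[
W=W(\theta)=\frac\theta c=\frac43\theta^{2/3}(1-\theta),\qquad
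Z=v\,r\cdot\zeta=A_1-\frac v{2u}A_2 .
\]
Since $cu=v^2/(2W)$, we have throughout $G$
\begin{equation}\label{q}
q=H_2-\frac34\frac{A_2^2}u+\frac{Z^2}{2W}.
\end{equation}

From now on all expressions are evaluated at $x_0$. There $A_2=0$, $A_1=Z$ and $v/(2u)=\theta$. The quantity $H_1-A_1^2/(2v)$ is the value of the form \eqref{KL} at $(\xi,\xi)$, so
\begin{equation}\label{t1}
\Delta H_2=-H_1>-\tfrac12Z^2 .
\end{equation}
The equation $Q\xi=0$ gives
\[
\nabla A_2=(\nabla^2u)\xi-3b\nabla u=-\frac Z{2W}\,r .
\]
Using \eqref{chain} and $\nabla(v/u)=-(v/u)n$, we obtain
\begin{equation}\label{t2}
\Delta\frac{A_2^2}u=\frac{2|\nabla A_2|^2}{u}=\frac{\theta Z^2|r|^2}{W^2},\qquad
\Delta Z=\theta Z-\frac{\theta Z}W\,n\cdot r .
\end{equation}
Also,
\begin{equation}\label{t3}
\Delta\frac{Z^2}{2W}=\frac1W\Bigl|\nabla Z-\frac ZW\nabla W\Bigr|^2+\frac{Z\Delta Z}W-\frac{Z^2\Delta W}{2W^2}.
\end{equation}
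By \eqref{theta}, with primes denoting derivatives in $\theta$,
\[
\Delta W=-2\theta W'(1-\theta-|n|^2)+4\theta^2W''|r|^2 .
\]
Combining \eqref{q}--\eqref{t3} and dropping the first term on the right of \eqref{t3}, we get
\[
\Delta q>\frac{\theta Z^2}{2W^2}\,T,
\]
where
\[
T=2W'(1-\theta-|n|^2)+2W-\frac{W^2}\theta+\Bigl(-4\theta W''-\frac32\Bigr)|r|^2-2\,n\cdot r .
\]

It remains to check that $T\ge0$. By the arithmetic-geometric mean inequality,
\[
-4\theta W''=\frac{32}{27}\Bigl(\frac1{2\omega}+\frac1{2\omega}+5\omega^2\Bigr)\ge\frac{32}9\Bigl(\frac54\Bigr)^{1/3}>\frac{15}4 .
\]
The terms of $T$ containing $r$ therefore sum to at least $\frac94|r|^2-2n\cdot r\ge-\frac49|n|^2$. Next,
\[
2W'=\frac4{9\omega}(4-10\omega^3),\qquad
2W'(1-\theta)+2W-\frac{W^2}\theta=\frac{16}{9\omega}(1-\omega^3)^2(1-\omega^2).
\]
Consequently
\[
T\ge\frac4{9\omega}\Bigl[4(1-\omega^3)^2(1-\omega^2)-|n|^2(4+\omega-10\omega^3)\Bigr].
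\]
Since $|n|^2\le N$, the bracket is nonnegative by Lemma \ref{poly}(i) of the Appendix.
\end{proof}

\begin{lem}\label{grad}
If $Q\le0$ and $v|n|^2\le N$ in $G$, then $v|n|^2<N$ in $G$.
\end{lem}

\begin{proof}
Regard $N$ and $g=\sqrt N$ as functions of $\rho$, and denote derivatives in $\rho$ by dots. As $\dot\omega=\frac23\omega$,
\[
\dot N=-\frac4{15}(\omega+2\omega^2),\qquad\ddot N=-\frac8{45}(\omega+4\omega^2).
\]
Since $\frac15<N<1$, it follows that
\begin{equation}\label{gdd}
-\frac{\ddot g}g=-\frac{\ddot N}{2N}+\frac{\dot N^2}{4N^2}\ge\frac4{45}(\omega+4\omega^2)>0 .
\end{equation}

Suppose that $v|n|^2=N$ at $x_0$, and normalize so that $v(x_0)=1$. Then $n(x_0)=ge$ for a unit vector $e$, which we keep fixed. Put
\[
f=n\cdot e,\qquad\psi=v^{-1/2}g,\qquad s=\nabla\log v,\qquad \mathcal L=\Delta+2s\cdot\nabla .
\]
The function $f-\psi$ is nonpositive and vanishes at $x_0$, so $\mathcal L(f-\psi)(x_0)\le0$.

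Differentiate the identity
\[
\Delta\log\frac uv=\frac1v-\frac vu+|\nabla\log v|^2-|\nabla\log u|^2
\]
in the direction $e$, and use $(\nabla^2\log v)e=(\nabla^2\log u)e-\nabla f$. The result is
\[
\mathcal Lf=-2(\nabla^2\log u)(n,e)+\frac{2\theta f-s\cdot e}{v}.
\]
By \eqref{logs}, the hypothesis $Q\le0$ reads
\[
-\nabla^2\log u\ge(n+r)\otimes(n+r)+c\,r\otimes r.
\]
Put $y=n(x_0)\cdot r(x_0)$. At $x_0$ we then have $g\,s\cdot e=N+2y$, and
\begin{equation}\label{Lf}
g\,\mathcal Lf\ge2(N+y)^2+2cy^2+2\theta N-N-2y .
\end{equation}

On the other hand, at $x_0$ we have $\mathcal Lv^{-1/2}=\frac12-\frac14|s|^2$. Together with \eqref{theta} and $s=n+2r$, this gives
\begin{align*}
\mathcal L\psi&=g\bigl(\tfrac12-\tfrac14|s|^2\bigr)+\dot g\,(\Delta\rho+s\cdot r)+\ddot g|r|^2\\
&=g\bigl(\tfrac12-\tfrac14|s|^2\bigr)-\dot g\,(1-\theta-N-y)+\ddot g|r|^2 .
\end{align*}
Now $N|s|^2\ge(N+2y)^2$, $N|r|^2\ge y^2$ and $\ddot g<0$. Hence
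\begin{equation}\label{Lpsi}
-g\,\mathcal L\psi\ge-\frac N2+\frac{(N+2y)^2}4+\frac{\dot N}2(1-\theta-N-y)-\frac{\ddot g}gy^2 .
\end{equation}
Adding \eqref{Lf} and \eqref{Lpsi}, we find
\[
g\,\mathcal L(f-\psi)\ge\Bigl(3+2c-\frac{\ddot g}g\Bigr)y^2+K_1y+\frac{K_0}4,
\]
where
\begin{equation}\label{K01}
K_1=5N-2-\tfrac12\dot N,\qquad K_0=N(9N+8\theta-6)+2\dot N(1-\theta-N).
\end{equation}
By \eqref{gdd} and $c\ge\frac34\omega$, the coefficient of $y^2$ is at least
\begin{equation}\label{K2}
K_2=\tfrac1{12}(36+19\omega+4\omega^2).
\end{equation}
Lemma \ref{poly}(ii) states that $K_2K_0>K_1^2$. Thus $K_2y^2+K_1y+K_0/4>0$ for every real $y$, and $\mathcal L(f-\psi)(x_0)>0$. This is a contradiction.
\end{proof}

The deformation starts from

\begin{lem}\label{ball}
Inequalities \eqref{H} and \eqref{G} hold in the unit ball of $\R^d$, $d\ge1$.
\end{lem}

\begin{proof}
With $R=|x|$ and $S=4+d(1-R^2)$, we have
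\[
v=\frac{1-R^2}{2d},\qquad u=\frac{(1-R^2)S}{8d^2(d+2)},\qquad 1-\theta=\frac{2(1+R^2)}S .
\]
Thus $v|n|^2=2R^2(S-4)/S^2\le\frac18<N$, which is \eqref{G}.

At the origin $Q=-(v/d)I<0$. Elsewhere $Q$ has the tangential eigenvalue $u_R/R<0$, and it remains to examine the radial eigenvalue. As a polynomial in $R$, the function $u$ is a product of four real linear factors. Let $a_1,\dots,a_4$ be their logarithmic derivatives, with $a_1=-1/(1-R)$ and $a_2=1/(1+R)$, and let $\bar a$ be the mean of the four. Then
\[
\frac{u_{RR}}u-\frac34\frac{u_R^2}{u^2}=-\sum_{i=1}^4(a_i-\bar a)^2\le-\frac{(a_1-a_2)^2}2=-\frac2{(1-R^2)^2}.
\]
Moreover,
\[
|r|=\frac{4R}{(1-R^2)S}\le\frac{1-\theta}{1-R^2},\qquad\text{so}\qquad c|r|^2\le\frac{3}{4(1-R^2)^2}.
\]
Hence the radial eigenvalue of $Q$ is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
Lemma \ref{ball} covers $d=1$, so let $d\ge2$. Let $\mathbb B$ be the unit ball and put $G_\lambda=(1-\lambda)\mathbb B+\lambda G$ for $0\le\lambda\le1$. These domains are smooth and uniformly convex, and they vary smoothly with $\lambda$ \cite[Section 2.5]{Sch}. By Schauder theory, the corresponding functions $u$ and $v$, pulled back to a fixed domain, depend continuously on $\lambda$ in $C^3$ up to the boundary.

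We first show that \eqref{H} and \eqref{G} hold in a boundary collar whose width does not depend on $\lambda$. This is the usual boundary argument (compare \cite{Ko}), and all constants in it are uniform in $\lambda$.

By Hopf's lemma, $|\nabla u|$ and $|\nabla v|$ are bounded below on $\partial G_\lambda$. So $u/v$ extends to a positive $C^1$ function on $\overline{G_\lambda}$, and $n$ is bounded. Consequently $v|n|^2$, $\theta$ and $c$ tend to zero uniformly at the boundary. In a thin collar we thus have \eqref{G} and $c\le\frac12$. Since $r=\nabla u/(2u)-n$, we also have there
\[
Q\le\nabla^2u-\frac{\nabla u\otimes\nabla u}{2u}+u|n|^2I .
\]
On the tangent spaces of $\partial G_\lambda$, the form $\nabla^2u$ is $-|\nabla u|$ times the second fundamental form, and so it is uniformly negative definite. Write $\xi=\xi'+\xi''$ with $\xi'\perp\nabla u$ and $\xi''\parallel\nabla u$. In a thinner collar there are constants $\kappa,M>0$ with
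\[
Q(\xi,\xi)\le-\kappa|\xi'|^2+M\bigl(|\xi'||\xi''|+|\xi''|^2\bigr)-\frac\kappa u|\xi''|^2 .
\]
The right side is negative definite once $u$ is small. This proves the claim.

Let $\Lambda$ be the set of $\lambda$ for which \eqref{H} and \eqref{G} hold throughout $G_\lambda$. Lemma \ref{ball} gives $0\in\Lambda$. The set $\Lambda$ is open in $[0,1]$, by the collar estimate and compactness outside the collar. If $\lambda$ is a limit of points of $\Lambda$, then $Q\le0$ and $v|n|^2\le N$ in $G_\lambda$, so $\lambda\in\Lambda$ by Lemmas \ref{hess} and \ref{grad}. Hence $\Lambda=[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Exhaust $G$ by an increasing sequence of smooth uniformly convex domains $G_j$ \cite[Section 3.4]{Sch}. By \eqref{H}, each $u_{G_j}^{1/4}$ is concave. Since $\tau^x_{G_j}\uparrow\tau^x_G$, the limit $u^{1/4}$ is concave.

If $u^{1/4}$ were affine on a segment, then by analyticity it would be affine on the whole chord of $G$ containing that segment. It vanishes at both ends of the chord and is positive inside, so this is impossible. Strict concavity follows, and with it the statements on superlevel sets and critical points.

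For sharpness, let $d\ge2$ and $G=\Gamma\cap\mathbb B$, where $\Gamma=\{x:3|x_2|<x_1\}$. The exit time from a planar wedge of angle $\gamma$ has a finite $p$-th moment when $2p\gamma<\pi$ \cite{Sp}. Here $\gamma<\pi/4$, so $\E(\tau_\Gamma^x)^2<\infty$. Fix $x\in G$. Brownian scaling gives $u(\varepsilon x)\le\frac18\varepsilon^4\E(\tau^x_\Gamma)^2$ for $0<\varepsilon<1$. If $u^\alpha$ is concave and $\alpha>0$, then $u(\varepsilon x)\ge\varepsilon^{1/\alpha}u(x)$. Letting $\varepsilon\to0$ forces $\alpha\le1/4$.
\end{proof}

\section{Exit Moments of Minkowski Sums}
For $m>0$ put
\[
U_m(G,x)=\bigl(\E(\tau^x_G)^m\bigr)^{1/(2m)}.
\]
This quantity increases with $G$, is invariant under simultaneous translation of $G$ and $x$, and satisfies $U_m(aG,ax)=aU_m(G,x)$ for $a>0$. We state the next lemma for all $m$, since it is needed again in Section 3.

\begin{lem}\label{lift}
Suppose that $U_m(D,\cdot)$ is quasiconcave for every bounded convex domain $D\subset\R^{d+1}$. Then, for bounded convex domains $G_i\subset\R^d$ and points $x_i\in G_i$,
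\[
U_m(G_0+G_1,x_0+x_1)\ge U_m(G_0,x_0)+U_m(G_1,x_1).
\]
\end{lem}

\begin{proof}
Put $G_\lambda=(1-\lambda)G_0+\lambda G_1$, $x_\lambda=(1-\lambda)x_0+\lambda x_1$ and $\varphi(\lambda)=U_m(G_\lambda,x_\lambda)$. For $L>0$, the set
\[
D_L=\{(x,y):0<y<L,\ x\in G_{y/L}\}
\]
is a bounded convex domain in $\R^{d+1}$.

Fix $0<\lambda<1$. The Brownian exit time from $D_L$, starting at $(x_\lambda,\lambda L)$, is the exit time from $D_1$ of $(X^{x_\lambda},\lambda+B/L)$. Before time $\tau=\tau^{x_\lambda}_{G_\lambda}$, the path $(X^{x_\lambda},\lambda)$ stays in the open set $D_1$. Almost surely it leaves $\overline{D_1}$ at times arbitrarily soon after $\tau$, because $X^{x_\lambda}$ crosses a supporting hyperplane of $G_\lambda$. So these exit times converge almost surely to $\tau$ as $L\to\infty$. They are dominated by the exit time of $X^{x_\lambda}$ from a large fixed ball. Hence
\[
\varphi(\lambda)=\lim_{L\to\infty}U_m\bigl(D_L,(x_\lambda,\lambda L)\bigr),
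\]
and $\varphi$ is quasiconcave on $(0,1)$.

Since $G_\varepsilon\supset(1-\varepsilon)G_0+\varepsilon x_1$, we have $\varphi(\varepsilon)\ge(1-\varepsilon)\varphi(0)$. Likewise $\varphi(1-\varepsilon)\ge(1-\varepsilon)\varphi(1)$. Letting $\varepsilon\to0$ gives
\[
\varphi(\lambda)\ge\min\{\varphi(0),\varphi(1)\}.
\]
Now let $a_i=U_m(G_i,x_i)$. Apply the last inequality to the pairs $(G_i/a_i,x_i/a_i)$ with $\lambda=a_1/(a_0+a_1)$, and use homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BM}]
Inequality \eqref{super} follows from Lemma \ref{lift} with $m=2$ and Theorem \ref{main} in dimension $d+1$. We pass to \eqref{bm} by the standard lifting of a power concave function to a convex body. Let
\[
\widehat G=\{(x,z)\in G\times\R^4:|z|<u_G(x)^{1/4}\}.
\]
This set is convex by Theorem \ref{main}, and its volume is $\frac{\pi^2}2J(G)$. By \eqref{super},
\[
\widehat{G_0}+\widehat{G_1}\subset\widehat{G_0+G_1}.
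\]
So \eqref{bm} follows from the classical Brunn--Minkowski inequality in $\R^{d+4}$ \cite[Theorem 7.1.1]{Sch}. If equality holds, the same theorem shows that $\widehat{G_0}$ and $\widehat{G_1}$ are homothetic, and then so are their projections $G_0$ and $G_1$. The converse holds because $J$ is translation invariant and homogeneous of degree $d+4$.
\end{proof}

\section{Nonconvex Level Sets for High Moments}
We first find a convex cone in $\R^3$ whose survival probability approaches its power-law asymptote from above. Taking products then magnifies this effect.

Let $\mathcal D$ be the class of domains $D\subset\mathbb S^2$ which have closure in the open upper hemisphere and are bounded by a smooth simple closed curve of positive geodesic curvature. Each generates a convex cone. Let $\mu_1<\mu_2\le\cdots$ be the Dirichlet eigenvalues of $D$. Those of the hemisphere are $2,6,6,12,\dots$, so domain monotonicity gives
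\begin{equation}\label{mono}
\mu_1\ge2,\qquad\mu_4\ge12 .
\end{equation}

\begin{lem}\label{mean}
Some $D\in\mathcal D$ has a Dirichlet eigenfunction with nonzero integral and with eigenvalue in $(\mu_1,12)$.
\end{lem}

\begin{proof}
Suppose not. Take
\[
D=\Bigl\{x\in\mathbb S^2:x_3>\delta\sqrt{x_1^2+2x_2^2}\Bigr\}\in\mathcal D.
\]
As $\delta\downarrow0$ these domains exhaust the hemisphere, so we can fix $\delta$ with $\mu:=\mu_2(D)<12$. By \eqref{mono}, the eigenspace of $\mu$ has dimension at most two. Let $Y$ be an eigenfunction for $\mu$. Let $\gamma$ be a small circle about $\mu$ in the complex plane, lying in $\{\operatorname{Re}z<12\}$, with no other eigenvalue of $D$ on or inside it.

Let $V$ be a smooth vector field on $\mathbb S^2$, and let $D_\varepsilon$ be the image of $D$ under its flow at time $\varepsilon$. For small $|\varepsilon|$ we have $D_\varepsilon\in\mathcal D$, no eigenvalue of $D_\varepsilon$ lies on $\gamma$, and those inside $\gamma$ belong to $(\mu_1(D_\varepsilon),12)$. For $z\in\gamma$ solve
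\[
(-\Delta-z)w_{\varepsilon,z}=1\ \text{ in }D_\varepsilon,\qquad w_{\varepsilon,z}=0\ \text{ on }\partial D_\varepsilon ,
\]
where $\Delta$ is now the spherical Laplacian. By our supposition, the function $1$ is orthogonal to the eigenspaces whose eigenvalues lie inside $\gamma$. Therefore
\begin{equation}\label{res}
\oint_\gamma w_{\varepsilon,z}\,dz=0 .
\end{equation}

Pulled back to $D$, these boundary problems are invertible and depend smoothly on $(\varepsilon,z)$. So we may differentiate at $\varepsilon=0$ (see \cite{He}). Write $w_z=w_{0,z}$, and let $\nu$ be the outer normal. The derivative $w_z'$ satisfies
\[
(\Delta+z)w'_z=0\ \text{ in }D,\qquad w_z'=-(V\cdot\nu)\,\partial_\nu w_z\ \text{ on }\partial D,\qquad\oint_\gamma w'_z\,dz=0 .
\]
Green's formula gives
\begin{equation}\label{green}
(\mu-z)\int_Dw_z'Y=\int_{\partial D}(V\cdot\nu)\,\partial_\nu w_z\,\partial_\nu Y .
\end{equation}
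Define
\[
w=\frac1{2\pi i}\oint_\gamma\frac{w_z}{z-\mu}\,dz .
\]
This function is real, smooth on $\overline D$, and zero on $\partial D$. By \eqref{res} it solves $(-\Delta-\mu)w=1$. Dividing \eqref{green} by $z-\mu$ and integrating over $\gamma$, we get
\[
\int_{\partial D}(V\cdot\nu)\,\partial_\nu w\,\partial_\nu Y=0 .
\]
Here $V$ is arbitrary, and by unique continuation $\partial_\nu Y$ does not vanish on any arc. Thus $\nabla w=0$ on $\partial D$.

We finish with a rotation argument familiar from Schiffer's problem (compare \cite{Be}). For each infinitesimal rotation $\mathcal R$ of $\mathbb S^2$, the function $\mathcal Rw$ vanishes on $\partial D$ and satisfies $(\Delta+\mu)\mathcal Rw=0$. These fields form a three-dimensional space, while the eigenspace has dimension at most two. So $\mathcal Rw\equiv0$ for some $\mathcal R\ne0$. On $\partial D$ we have $\nabla^2w=-\nu\otimes\nu$, and hence
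\[
0=\partial_\nu(\mathcal Rw)=-\mathcal R\cdot\nu.
\]
Then $\partial D$ is invariant under a one-parameter group of rotations, so it is a circle. This contradicts the choice of $D$.
\end{proof}

\begin{lem}\label{cone}
There are an open convex cone $C\subset\R^3$, a point $x\in C$ and a number $a>0$ such that the function
\[
h(s)=s\,\P(\tau_C^x>s^2)^{1/a}
\]
tends to infinity as $s\to\infty$, and $h(s_0)>h(s_1)$ for some $0<s_0<s_1$.
\end{lem}

\begin{proof}
Let $C$ be the cone over the domain $D$ of Lemma \ref{mean}. Let $Y_j$ be orthonormal eigenfunctions of $D$ with $Y_1>0$, and define $k_j>0$ by $k_j(k_j+1)=\mu_j$. For $x\in D$, the expansion of DeBlassie \cite{DB} and Ba\~nuelos and Smits \cite[Theorem 1]{BS} reads
\[
\P(\tau^x_C>t)=\sum_{j\ge1}b_j\,(2t)^{-k_j/2}\,{}_1F_1\Bigl(\frac{k_j}2,k_j+\frac32,-\frac1{2t}\Bigr)Y_j(x),
\]
where
\[
b_j=\frac{\Gamma((k_j+3)/2)}{\Gamma(k_j+3/2)}\int_DY_j .
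\]
Let $k$ be the least $k_j>k_1$ with $b_j\neq0$, and let $Y=\sum_{k_j=k}b_jY_j$. Lemma \ref{mean} and \eqref{mono} give $k<3\le k_1+2$. The function $Y$ is nonzero and orthogonal to $Y_1$, so we may fix $x\in D$ with $Y(x)>0$.

By Euler's integral, each hypergeometric factor lies between $1-1/(2t)$ and $1$. The $b_j$ are bounded, $\|Y_j\|_\infty$ grows at most polynomially in $k_j$, and $k_j\asymp\sqrt j$. Hence the terms with $k_j>k$ sum to $o(t^{-k/2})$. Since $k-k_1<2$, we obtain, as $t\to\infty$,
\[
(2t)^{k_1/2}\,\P(\tau_C^x>t)=b_1Y_1(x)+\bigl(Y(x)+o(1)\bigr)(2t)^{-(k-k_1)/2}.
\]
So $s^{k_1}\P(\tau^x_C>s^2)$ has a positive limit and exceeds it for large $s$. There are therefore $s_0<s_1$ such that
\[
s_0^{a}\,\P(\tau^x_C>s_0^2)>s_1^{a}\,\P(\tau^x_C>s_1^2)
\]
holds for $a=k_1$. By continuity it holds for some $a>k_1$ as well. For this $a$ we have $h(s)\asymp s^{1-k_1/a}\to\infty$.
\end{proof}

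\begin{proof}[Proof of Theorem \ref{fail}]
Suppose that the theorem is false. Then there are arbitrarily large $m$ for which $U_m(G,\cdot)$ is quasiconcave on all bounded convex domains of all dimensions. Fix such an $m$. Take $C$, $x$, $a$ and $h$ from Lemma \ref{cone}, and put $j=\lceil2m/a\rceil$.

Write $\mathbb B^l$ for the unit ball of $\R^l$, and consider the bounded convex domains
\[
G(L)=(C\cap R\,\mathbb B^3)^j\times L\sqrt l\,\mathbb B^l,\qquad L>0,
\]
where $R>|x|$. They satisfy
\[
(1-\lambda)G(L_0)+\lambda G(L_1)=G\bigl((1-\lambda)L_0+\lambda L_1\bigr).
\]
By Lemma \ref{lift} and homogeneity, $L\mapsto U_m\bigl(G(L),(x,\dots,x,0)\bigr)$ is concave.

The exit time from a product is the minimum of the independent exit times from its factors. By the law of large numbers and Doob's inequality, the exit time from the last factor tends to $L^2$ in probability as $l\to\infty$. Let $l\to\infty$, using dominated convergence, and then $R\to\infty$, using monotone convergence. We conclude that
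\[
F_m(L)=\Bigl(\int_0^L2m\,s^{2m-1}\,\P(\tau_C^x>s^2)^j\,ds\Bigr)^{1/(2m)}
\]
is concave in $L$.

Now let $m\to\infty$ through the values above. Since $j/(2m)\to1/a$, and $L^p$ norms tend to the supremum norm,
\[
F_m(L)\longrightarrow F(L):=\max_{0\le s\le L}h(s).
\]
So $F$ is concave and nondecreasing. Because $h(s_1)<h(s_0)$, the function $F$ is constant near $s_1$. It is therefore constant on $[s_1,\infty)$, which contradicts $h(s)\to\infty$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lem}{0}
Here we verify the two polynomial inequalities used in Section 1. Recall that $\theta=\omega^3$, $N=1-\frac25(\omega+\omega^2)$ and $\dot N=-\frac4{15}(\omega+2\omega^2)$.

\begin{lem}\label{poly}
Let $0<\omega<1$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item For all $\eta\in[0,N]$, we have $4(1-\omega^3)^2(1-\omega^2)-\eta\,(4+\omega-10\omega^3)\ge0$.
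\item The quantities in \eqref{K01} and \eqref{K2} satisfy $K_2K_0>K_1^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The expression is affine in $\eta$ and positive at $\eta=0$. At $\eta=N$, after multiplication by $5/\omega$, it equals
\[
3-10\omega+12\omega^2-20\omega^3+20\omega^4+20\omega^5-20\omega^7=(1-\omega)p(\omega)+5\omega^2(1-2\omega)^2,
\]
where $p(\omega)=3-7\omega+20\omega^5+20\omega^6$. Clearly $p>0$ on $(0,\frac37]$. Also, $p$ is convex on $(0,1)$, with $p(\frac12)=\frac7{16}$ and $p'(\frac12)=3$. So for $\omega\ge\frac37$ we have $p(\omega)\ge\frac7{16}-\frac3{14}>0$.

(ii) Expansion gives
\begin{align*}
15K_1&=45-28\omega-26\omega^2,\\
75K_0&=225-360\omega-268\omega^2+768\omega^3-124\omega^4-160\omega^5 .
\end{align*}
Therefore
\begin{align*}
\frac{900}\omega(K_2K_0-K_1^2)
&=1395-9364\omega+15292\omega^2+6352\omega^3\\
&\qquad-5044\omega^4-3536\omega^5-640\omega^6\\
&\ge1395-9364\omega+15292\omega^2+6352\omega^3-9220\omega^4\\
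&=20(1-4\omega)^2(1-\omega)(24+29\omega)+112\omega^3+60\omega^4\\
&\qquad+\bigl(915-5624\omega+8992\omega^2\bigr).
\end{align*}
The final quadratic is positive because $2812^2=7907344<8227680=915\cdot8992$. The other terms are nonnegative.
\end{proof}

\end{document}
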